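\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
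\renewcommand{\ge}{\geqslant}

\title[Regularity for categories with several shift functors]{Castelnuovo-Mumford regularity of representations of categories with several shift functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li proved that modules presented in finite degrees over certain products of EI categories have finite Castelnuovo-Mumford regularity. We prove this for every ranked category with a suitable finite family of shift functors. The category need not be a product, its automorphism groups play no role, and the shift functors need not commute. We give an explicit bound, which is optimal for $n\ge2$ commuting functors and asymptotically optimal in all cases. We also show that a finite product of arbitrary ranked categories has this finiteness property if and only if each factor has it.
\end{abstract}

\maketitle

\section{Introduction}

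Representations of infinite categories that arise in topology are often not finitely generated, and their coefficient rings need not be Noetherian. A useful substitute for finite generation is to be presented in finite degrees, provided that this controls the higher syzygies. Church and Ellenberg \cite{CE} showed that it does for the category $\FI$ of finite sets and injections, by bounding the Castelnuovo-Mumford regularity of a module in terms of the degrees $d$ and $r$ of its generators and relations.

Gan and Li \cite[Theorem 1.1]{GL} extended the finiteness of regularity to products $\C_1\times\cdots\times\C_n$. Each factor is an EI category whose automorphism groups act transitively on morphisms, and it carries a shift functor whose cokernel on a free module is projective and generated in lower degree. Their proof gives no bound. For $\FI^n$, Gan and Ta \cite{GT1} later found a recursively defined bound, which for $n=3$ already grows at least like a tower of exponentials in $d$. They obtained the same bound for finitely generated $\mathrm{VI}^n$-modules in nondescribing characteristic \cite{GT2}. For the category $\OI$ of finite ordered sets, where transitivity fails, Gan and Li \cite{GLOI} gave a bound that is doubly exponential in $d$. Their general results on categories with shift functors \cite{GL2,GL3} concern finitely generated modules over Noetherian rings.

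The goal of this paper is to show that the shift functors alone suffice, and to find the resulting bound. A \emph{shift system of type $(m_1,\ldots,m_n)$} consists of $n$ families of shift functors, of sizes $m_1,\ldots,m_n$, subject to two conditions (Definition \ref{system}). First, every object is reached from an object of rank $0$ by shifting, using the families in a fixed order. Second, the kernel and cokernel of the map from a free module to its shift have the expected regularity. The categories of \cite{GL} have type $(1,\ldots,1)$, and so do $\OI^n$ and the poset $\N^n$. Words in $m$ letters with subword embeddings form a category of type $(m)$, whose shift functors do not commute. Put
\[
\kappa(d,r)=2^d(r-d+1)-1 .
\]

\begin{theorem}\label{main}
Let $\C$ be a ranked category with a shift system of type $(m_1,\ldots,m_n)$, and let $V$ be a $\C$-module over any commutative ring. Then $V$ has finite regularity if and only if it is presented in finite degrees. More precisely, suppose that $\hd_0(V)\le d$ and $\hd_1(V)\le r$, where $0\le d<r$, and let $\kappa=\kappa(d,r)$.
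\begin{enumerate}
\item One has $\displaystyle \reg(V)\le\sum_{i=1}^n\Big(\Big(\frac{\kappa+2m_i-1}{m_i}\Big)^{m_i}-1\Big)$.
\item If $n\ge2$ and $m_1=\cdots=m_n=1$, then $\reg(V)\le n\kappa-2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Given a type, integers $0\le d<r$ and a field, there is a category with a shift system of that type and a finitely generated module $V$ with $\hd_0(V)\le d$, $\hd_1(V)\le r$ and
\[
\reg(V)\ge\sum_{i=1}^n\big((\lfloor\kappa/m_i\rfloor+1)^{m_i}-1\big)-2 .
\]
\end{theorem}

Thus (2) is optimal for all $n\ge 2$, $d$ and $r$; it is attained over $\OI^n$. For every fixed type, the optimal bound is $(1+O(1/\kappa))\sum_i(\kappa/m_i)^{m_i}$. We do not determine its exact value when some $m_i\ge2$, although for type $(2)$ we find it to within $3$ (Remark \ref{two}). Optimality refers to the class of all categories of a given type, and a particular category such as $\FI^n$ may admit a smaller bound.

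For the qualitative statement about products, no assumption on the factors is needed.

\begin{theorem}\label{product}
Let $\C_1,\ldots,\C_n$ be nonempty ranked categories, and fix a commutative coefficient ring. All $\C_1\times\cdots\times\C_n$-modules presented in finite degrees have finite regularity if and only if the same holds for each $\C_i$.
\end{theorem}

The strategy for Theorem \ref{main} is as follows. Iterated shifts turn a $\C$-module into a family of modules over a category of words, and it is enough to treat these. For such a module $V$, we consider the submodule of elements that can be written without using any one prescribed position of the word. The quotient by this submodule is controlled by modules generated in lower degree, over word categories with more families. This allows an induction on $d$ that runs over all types at once.

The key point is that the value of this submodule on a word depends only on the set of its subwords of length at most $\kappa$, that is, on its class under Simon's congruence \cite{Si}. We prove this with an explicit signed measure on the subsets of $\{1,\ldots,\kappa\}$. The regularity of the submodule is then bounded by a homological version of the small-subword theorem of Karandikar and Schnoebelen \cite[Section 3]{KS}. We borrow their factorization argument and their extremal words. The role of the submodule is analogous to that of local cohomology in \cite{NSS}.

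Section \ref{prelim} fixes the setting, and Section \ref{shift} reduces the problem to word categories. Section \ref{thin} studies the submodules just described. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{proof}, and Theorem \ref{product} in Section \ref{last}.

\section{Preliminaries}\label{prelim}

\subsection{Ranked categories and their modules}
We write $\N=\{0,1,\ldots\}$ and $[\ell]=\{1,\ldots,\ell\}$, and fix a commutative ring $k$. A \emph{ranked category} is a small category $\C$ with a function $x\mapsto|x|\in\N$ on its objects such that $|x|\le|y|$ whenever there is a morphism $x\to y$. Ranks add in products.

A \emph{$\C$-module} is a functor from $\C$ to $k$-modules. A module is \emph{free} if it is a direct sum of modules $M(x)=k\C(x,-)$, and the generator of $M(x)$ has degree $|x|$. A \emph{$(d,r)$-presentation} of $V$ is an exact sequence $P_1\to P_0\to V\to0$, where $P_0$ and $P_1$ are free with generators in degrees $\le d$ and $\le r$ respectively. If one exists for some $d$ and $r$, then $V$ is \emph{presented in finite degrees}.

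\subsection{Homology groups}
Let $H_0(V)(x)$ be the quotient of $V(x)$ by the images of all $V(y)$ with $|y|<|x|$, and let $H_s$ be the left derived functors of $H_0$. As in \cite{GL}, set
\[
\hd_s(V)=\sup\{|x| : H_s(V)(x)\ne0\},\qquad \reg(V)=\sup_{s\ge0}\,(\hd_s(V)-s),
\]
where $\sup\emptyset=-1$. By induction on rank, $V$ is generated in degrees $\le\hd_0(V)$. The long exact sequence of homology then gives the following standard facts. For $d\le r$, a module has a $(d,r)$-presentation if and only if $\hd_0\le d$ and $\hd_1\le r$. A module of regularity $\rho$ has a free resolution with $P_j$ generated in degrees $\le\rho+j$. For an exact sequence $0\to U'\to U\to U''\to0$, one has $\reg U\le\max\{\reg U',\reg U''\}$ and
\[
\reg U'\le\max\{\reg U,\reg U''+1\},\qquad \reg U''\le\max\{\reg U,\reg U'-1\}.
\]

\subsection{Word categories}
Let $A=A_1\sqcup\cdots\sqcup A_n$ be an alphabet with $|A_i|=m_i\ge1$. A word is \emph{sorted} if it has the form $w=w_1\cdots w_n$, with $w_i$ a word in $A_i$. We regard a word as a totally ordered set of positions labelled by letters. Each subset of positions is again a word, called a \emph{subword}.

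The \emph{word category} $\W=\W(A_1,\ldots,A_n)$ has the sorted words as objects, ranked by length. Its morphisms are the strictly increasing maps that preserve labels. It is the product of the categories $\W(A_i)$, and it is $\OI^n$ when all $m_i=1$.

For a $\W$-module $V$ and an object $w$, let $\K_w(V)$ be the cochain complex with
\[
\K_w^c(V)=\bigoplus_{S\subset w,\ |S|=c}V(S),
\]
whose differential is the usual signed sum of the maps $V(S)\to V(S\cup t)$.

\begin{lemma}\label{koszul}
One has $H_s(V)(w)\cong H^{|w|-s}\K_w(V)$. Hence, for $\rho\ge-1$, one has $\reg(V)\le\rho$ if and only if $H^c\K_w(V)=0$ for all $w$ and all $c>\rho$.
\end{lemma}

\begin{proof}
The functor $\K_w$ is exact and preserves direct sums, and its top cohomology is $H_0(V)(w)$. The complex $\K_w(M(p))$ is the direct sum, over morphisms $f:p\to w$, of the complexes spanned by the sets $S\supset f(p)$. Such a summand is acyclic unless $f$ is bijective, in which case it lies in degree $|w|$. The lemma follows.
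\end{proof}

In particular, the homological degrees of a $\W$-module do not change when we regard it as a module over $\Z$.

\section{Shift functors}\label{shift}

\subsection{Assumptions and definitions}
Let $\C$ be a ranked category. Suppose that for each $a\in A$ we are given a functor $\psi_a:\C\to\C$ that raises ranks by $1$, and a natural transformation $\varepsilon_a:\mathrm{Id}\to\psi_a$. Put $\Sigma_aV=V\circ\psi_a$. Then $\varepsilon_a$ gives an exact sequence
\[
0\to K_aV\to V\to\Sigma_aV\to D_aV\to0,
\]
which defines $K_aV$ and $D_aV$. For a word $w=a_1\cdots a_N$, put $\psi_w=\psi_{a_1}\circ\cdots\circ\psi_{a_N}$.

\begin{definition}\label{system}
These data form a \emph{shift system of type $(m_1,\ldots,m_n)$} if:
\begin{itemize}
\item[(S1)] every object is isomorphic to $\psi_w(x)$ for a sorted word $w$ and an object $x$ of rank $0$;
\item[(S2)] $\reg(K_aM(x))\le|x|$ and $\reg(D_aM(x))\le|x|-1$ for all $a$ and $x$.
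\end{itemize}
\end{definition}

For $n=1$, condition (S1) only asks that every object of positive rank be isomorphic to some $\psi_a(y)$. If the $\psi_a$ commute, one may then take all $m_i=1$.

\begin{example}\label{examples}
(1) For the products in \cite{GL}, one has $K_aM(x)=0$, and $D_aM(x)$ is projective and generated in degrees $\le|x|-1$; see \cite[Subsection 3.1 and Lemma 3.4(1)]{GL}. So they have shift systems of type $(1,\ldots,1)$. The EI and transitivity conditions are not used here.

(2) On $\W$, let $\psi_a$ insert $a\in A_i$ at the beginning of $w_i$. If $p_i$ begins with $a$ and $p'$ is obtained from $p$ by deleting that letter, then $\Sigma_aM(p)=M(p)\oplus M(p')$. Otherwise $\Sigma_aM(p)=M(p)$. So $\W$ has a shift system of type $(m_1,\ldots,m_n)$.

(3) The same functors act on the poset of sorted words under the subword order, which is $\N^n$ when all $m_i=1$. Here $K_aM(p)=0$, and $D_aM(p)$ is $M(p')/M(p)$ or $0$. Thus (S2) holds, although $D_aM(p)$ need not be projective.
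\end{example}

\begin{remark}
One cannot replace $|x|-1$ by $|x|$ in (S2). Take the category with object set $\N$ whose morphisms $i\to j$ are the monomials of degree $j-i$ in commuting variables $y,z$, with $\psi(i)=i+1$ and $\varepsilon=y$. Then $KM(i)=0$ and $\reg(DM(i))=\max\{i-1,0\}$. The $N\times(N+1)$ matrix with $y$ on the diagonal and $z$ just above it gives a $(0,1)$-presentation of a module with $\hd_2=N+1$. The direct sum of these modules has infinite regularity.
\end{remark}

\subsection{Reduction to word categories}
Fix a shift system on $\C$. For $S\subset w$, inserting $\varepsilon_a$ at the missing positions gives a natural transformation $\psi_S\to\psi_w$. By naturality of the $\varepsilon_a$, these transformations are compatible with composition. So a $\C$-module $V$ and an object $x$ determine a $\W$-module
\[
V^x(w)=V(\psi_wx).
\]

\begin{proposition}\label{reduction}
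One has $\reg(V)\le\sup_x\reg(V^x)$. If $V$ has a $(d,r)$-presentation with $d<r$, then so does every $V^x$.
\end{proposition}

\begin{proof}
For a $\C$-module $U$, write $\K_w(U)$ for the complex of $\C$-modules $x\mapsto\K_w(U^x)$. It is exact in $U$ and preserves direct sums.

\textbf{Step 1:} We show by induction on $|w|$ that $H^c\K_w(U)=0$ for all $U$ and all $c>\reg(U)$. This is clear for the empty word. If $w=aw'$, then $\K_w(U)$ is the total complex of $\K_{w'}(U)\to\K_{w'}(\Sigma_aU)$. Hence there is an exact sequence
\[
H^c\K_{w'}(K_aU)\to H^c\K_w(U)\to H^{c-1}\K_{w'}(D_aU).
\]
By (S2) and induction, $H^c\K_w(M(x))=0$ for $c>|x|$. For general $U$, take a free resolution with $P_j$ generated in degrees $\le\reg(U)+j$. If $c>\reg(U)$, then $H^{c+j}\K_w(P_j)=0$ for all $j$. Since $\K_w$ is bounded, dimension shifting gives $H^c\K_w(U)=0$.

\textbf{Step 2:} We show by induction on $s$ that, if $H^c\K_w(U)=0$ for all $w$ and all $c>\rho$, then $\hd_s(U)\le\rho+s$. Here $\rho\ge-1$. By (S1), an object of rank greater than $\rho$ is isomorphic to some $\psi_wx$ with $|w|>\rho$. The vanishing of $H^{|w|}\K_w(U)$ shows that $U(\psi_wx)$ is spanned by images from objects of lower rank. This settles $s=0$.

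Now choose an exact sequence $0\to U'\to P\to U\to0$ with $P$ free and generated in degrees $\le\rho$. By Step 1, $U'$ satisfies the hypothesis with $\rho+1$ in place of $\rho$. So $\hd_{s+1}(U)\le\hd_s(U')\le\rho+1+s$. In view of Lemma \ref{koszul}, this proves the first assertion.

\textbf{Step 3:} Take an exact sequence $0\to U\to P\to V\to0$, with $P$ free and generated in degrees $\le d$, and $U$ generated in degrees $\le r$. The functor $H^{|w|}\K_w$ is right exact. By Step 1, it therefore kills $V$ when $|w|>d$ and kills $U$ when $|w|>r$. Also $H^{|w|-1}\K_w(P)=0$ when $|w|>r\ge d+1$. The long exact sequence and Lemma \ref{koszul} give $\hd_0(V^x)\le d$ and $\hd_1(V^x)\le r$.
\end{proof}

\section{Thin modules}\label{thin}

In this section we work with $\W$-modules and take $k=\Z$. Write $u\sim_\ell v$ if the words $u$ and $v$ have the same subwords of length at most $\ell$. This relation is compatible with concatenation.

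\begin{definition}
A $\W$-module $T$ is \emph{$\ell$-thin} if all morphisms $u\to v$ induce the same map $T(u)\to T(v)$, and this map is bijective whenever $u\sim_\ell v$.
\end{definition}

Kernels, cokernels and direct sums of $\ell$-thin modules are $\ell$-thin.

\subsection{Regularity of thin modules}
Set $\theta_0=0$ and, for $m\ge1$,
\[
\theta_m(\ell)=\Big(\frac{\ell+2m-1}{m}\Big)^m-1,\qquad \Theta(\ell)=\sum_{i=1}^n\theta_{m_i}(\ell).
\]
For $\ell\ge1$ one has
\begin{equation}\label{growth}
\Theta(\ell+1)\ge\Theta(\ell)+1,\qquad \Theta(2\ell+1)\ge2\Theta(\ell)+1 .
\end{equation}
Indeed, $\theta_m$ has derivative at least $1$, and $\big(\frac{2\ell+2m}{\ell+2m-1}\big)^m\ge(1+\frac1m)^m\ge2$.

\begin{lemma}\label{thinreg}
If $\ell\ge1$ and $T$ is $\ell$-thin, then $\reg(T)\le\Theta(\ell)$.
\end{lemma}

\begin{proof}
Call a family of subsets of a word \emph{$(\ell,c)$-good} if it has a partition $\F_1,\ldots,\F_N$ with the following properties:
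\begin{itemize}
\item if $S\in\F_\alpha$, $S'\in\F_\beta$ and $S\subset S'$, then $\alpha\le\beta$;
\item each $\F_\alpha$ is either a single set with at most $c$ elements, or a union of pairs $\{S,S\cup t\}$, where $t$ is a fixed position, $t\notin S$ and $S\sim_\ell S\cup t$.
\end{itemize}
Suppose the family of all subsets of $w$ is $(\ell,c)$-good. The partition then filters $\K_w(T)$, and each subquotient either lies in a degree $\le c$ or is the cone of an isomorphism. So $\K_w(T)$ has no cohomology above degree $c$.

A family is good if it can be partitioned into good families, ordered compatibly with inclusion. Good families on consecutive intervals have a good product: order the products of their parts lexicographically, and add the bounds $c$. It therefore suffices to prove the following claim.

\emph{If $B$ is a set of at most $m$ letters and $\ell\ge1$, then the family of subsets of a word whose set of letters is exactly $B$ is $(\ell,\theta_m(\ell))$-good.}

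We use induction on $m$; the case $B=\emptyset$ is trivial. Read a member $S$ of the family from left to right. Let $t_1$ be the position at which all letters of $B$ have first been seen. Starting afresh after $t_1$, define $t_2$ in the same way, and so on. Stop at $t_j$ if $j=\ell$ or if the rest of $S$ misses a letter. In the latter case, with $j<\ell$, let $B'\subsetneq B$ be the set of letters in the rest of $S$.

Partition the family according to $(t_1,\ldots,t_j)$ and $B'$. When $S$ grows, the sequence $(t_1,\ldots,t_j,\infty,\ldots)$ decreases weakly in lexicographic order; if it is unchanged, $B'$ can only grow. So the classes can be ordered compatibly with inclusion.

Each class is a product of the fixed positions $t_i$ and of $j+1$ families on the remaining intervals. The first $j$ families consist of the subsets with a prescribed set of at most $m-1$ letters. By induction they are $(\ell-j+1,\theta_{m-1}(\ell-j+1))$-good. If $j<\ell$, the last family is likewise $(\ell-j,\theta_{m-1}(\ell-j))$-good. If $j=\ell$, it consists of all subsets of a set of positions, and is $(0,0)$-good.

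We must check that the pairs in these factors are $\sim_\ell$-equivalent in the whole word. Let $u,v,y,y'$ be words in $B$. Suppose that $u$ contains every word of length $\alpha$ as a subword, and $v$ every word of length $\beta$. Then
\[
y\sim_{\ell-\alpha-\beta}y'\quad\Longrightarrow\quad uyv\sim_\ell uy'v .
\]
To see this, take a subword of $uyv$ of length at most $\ell$. Remove its longest prefix that embeds in $u$, and then the longest remaining suffix that embeds in $v$. What is left embeds in $y$ and has length at most $\ell-\alpha-\beta$, so it embeds in $y'$. This applies to the $i$-th factor with $(\alpha,\beta)=(i-1,j-i)$ for $i\le j$, and to the last factor with $(\alpha,\beta)=(j,0)$.

Thus the class is $(\ell,c)$-good with $c+1=(j+1)(\theta_{m-1}(\ell-j+1)+1)$. For $m=1$ this gives $c=j\le\ell=\theta_1(\ell)$. For $m\ge2$, the inequality of arithmetic and geometric means gives
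\[
c+1=(j+1)\Big(\frac{\ell-j+2m-2}{m-1}\Big)^{m-1}\le\Big(\frac{\ell+2m-1}{m}\Big)^m. \qedhere
\]
\end{proof}

\begin{lemma}\label{thinsharp}
Suppose that all $m_i=1$, that $\ell\ge1$, and that $T$ is $\ell$-thin. Then
\[
\reg(T)\le\max\{\hd_0(T),\ \hd_1(T)-1,\ n\ell-2\}.
\]
\end{lemma}

\begin{proof}
Identify objects with elements of $\N^n$. For $p\in\{0,\ldots,\ell\}^n$, let $Q(p)$ be the $\ell$-thin module with value $\Z$ at objects $\ge p$ and $0$ elsewhere, and with identity maps between the nonzero values. The complex $\K_w(Q(p))$ is a tensor product of augmented cochain complexes of simplices, the $i$-th one truncated below degree $p_i$. Its cohomology lies in degree $|p|$, so $\reg Q(p)\le|p|$.

Every object is $\sim_\ell$-equivalent to a smaller or equal object in $\{0,\ldots,\ell\}^n$. So an $\ell$-thin module generated in degrees $\le e$ is a quotient of a direct sum of modules $Q(p)$ with $|p|\le e$. Applying this twice gives an exact sequence $0\to Z\to Q_1\to Q_0\to T\to0$ of $\ell$-thin modules with
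\[
\reg Q_0\le\hd_0(T),\qquad \reg Q_1\le\max\{\hd_0(T),\hd_1(T)\}.
\]
Lemma \ref{thinreg} gives $\reg Z\le n\ell$, and $\reg T\le\max\{\reg Q_0,\reg Q_1-1,\reg Z-2\}$.
\end{proof}

\subsection{A source of thin modules}
A \emph{labelled poset} is a finite poset with a map to $A$. A \emph{homomorphism} of labelled posets is a strictly increasing map that preserves labels. A \emph{coefficient system} is a contravariant functor $Y$ from finite totally ordered sets and increasing injections to abelian groups. We write $y|_q$ for the restriction of $y\in Y(p)$ to $q\subset p$.

For a $\W$-module $V$ and a labelled poset $\Pi$, define
\[
V_Y(\Pi)=\big(\Z[\Hom(-,\Pi)]\otimes Y\big)\otimes_{\W}V .
\]
The inner tensor product is taken objectwise, and is a contravariant functor on $\W$. This construction is functorial in $\Pi$ and right exact in $V$ and in $Y$, and
\[
M(p)_Y(\Pi)=\Z[\Hom(p,\Pi)]\otimes Y(p).
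\]
Restricting to sorted words gives a $\W$-module $V_Y$. For the constant system $\Z$, this module is $V$. If all $Y(p)$ are free, a $(d,r)$-presentation of $V$ induces one of $V_Y$.

Write $U=V_Y$. For $E\subset\Pi$, denote the cokernel of $U(\Pi\setminus E)\to U(\Pi)$ by $U(\Pi)/U(\Pi\setminus E)$. Define
\[
TU(\Pi)=\bigcap_{x\in\Pi}\operatorname{im}\big(U(\Pi\setminus x)\to U(\Pi)\big),
\]
with $TU(\emptyset)=U(\emptyset)$.

\begin{lemma}\label{posets}
Let $\Pi$ be a labelled poset and $u$ a sorted word.
\begin{enumerate}
\item Every homomorphism $\Pi\to\Pi'$ maps $TU(\Pi)$ into $TU(\Pi')$.
\item Any two homomorphisms $\Pi\to u$ induce the same map on $TU(\Pi)$.
\item If every chain in $\Pi$ spells a subword of $u$, there is a homomorphism $\Pi\to u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibre $E$ over $z\in\Pi'$ is an antichain, so a chain meets it at most once. Hence
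\[
U(\Pi)/U(\Pi\setminus E)\cong\bigoplus_{x\in E}U(\Pi)/U(\Pi\setminus x).
\]
So $TU(\Pi)$ lies in the image of $U(\Pi\setminus E)$, which maps to $U(\Pi'\setminus z)$.

(2) Two homomorphisms that differ at only one point $x$ agree on the image of $U(\Pi\setminus x)$. It is thus enough to connect any two homomorphisms $f,g$ by such changes. Their pointwise minimum is a homomorphism, so we may assume $f\le g$. If $x$ is minimal with $f(x)<g(x)$, then replacing $g(x)$ by $f(x)$ gives a homomorphism again. Repeat this until $g=f$.

(3) Embed each chain in $u$ by sending its elements, in turn, to the first available position. Send $x$ to the largest position that it receives among the chains with top element $x$. This preserves labels. It is strictly increasing, because a chain ending in $x$ can be extended by any $y>x$.
\end{proof}

Let $O_\ell$ be the coefficient system for which $O_\ell(p)$ is free on the strictly increasing maps $p\to[\ell]$. Summing coefficients gives a map $O_\ell\to\Z$.

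\begin{definition}
Fix $0\le d\le r$. A coefficient system $Y$ is \emph{$\ell$-spreadable for $(d,r)$} if the maps $Y(p)\otimes O_\ell(p)\to Y(p)$ have additive sections $s_p$ for $|p|\le r$, depending only on $|p|$, such that
\[
s_p(y)|_q=s_q(y|_q)\qquad\text{whenever $q\subset p$ and $|q|\le d$.}
\]
\end{definition}

\begin{proposition}\label{key}
If $V$ has a $(d,r)$-presentation and $Y$ is $\ell$-spreadable for $(d,r)$, then the submodule $TV_Y$ of $V_Y$ is $\ell$-thin.
\end{proposition}

\begin{proof}
Let $U=V_Y$. For a sorted word $v$, order $v\times[\ell]$ by declaring $(x,i)<(x',i')$ when $x<x'$ and $i<i'$. Give $(x,i)$ the label of $x$. The projection $\pi:v\times[\ell]\to v$ is a homomorphism, and $U(v\times[\ell])=V_{Y\otimes O_\ell}(v)$.

Take a $(d,r)$-presentation $P_1\to P_0\to V$. The $s_p$ define maps $(P_i)_Y\to(P_i)_{Y\otimes O_\ell}$ for $i=0,1$. These commute with the map $P_1\to P_0$, whose entries are combinations of morphisms $q\to p$ with $|q|\le d$ and $|p|\le r$. We obtain maps
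\[
s:U(v)\to U(v\times[\ell]),\qquad \pi_*s=\mathrm{id},
\]
which are natural in $v$. By naturality for the inclusions $v\setminus x\subset v$, the map $s$ carries $TU(v)$ into $TU(v\times[\ell])$.

Parallel morphisms act equally on $TU$ by Lemma \ref{posets}(2). Now let $\iota:u\to v$ be a morphism with $u\sim_\ell v$. Chains in $v\times[\ell]$ spell subwords of $v$ of length at most $\ell$. So Lemma \ref{posets}(3) gives a homomorphism $\xi:v\times[\ell]\to u$, and $\xi_*s$ maps $TU(v)$ to $TU(u)$ by Lemma \ref{posets}(1). By Lemma \ref{posets}(2),
\begin{align*}
\iota_*\xi_*s&=(\iota\xi)_*s=\pi_*s=\mathrm{id} &&\text{on }TU(v),\\
\xi_*s\iota_*&=(\xi\circ(\iota\times\mathrm{id}))_*s=\pi_*s=\mathrm{id} &&\text{on }TU(u).
\end{align*}
Hence $\iota_*:TU(u)\to TU(v)$ is bijective.
\end{proof}

\subsection{Signed measures}
The next construction amounts to computing the Euler characteristic of an interval. It resembles the measure on the ordered line in \cite{HS}.

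\begin{lemma}\label{measure}
For $0\le d\le r$, the constant system $\Z$ is $\kappa(d,r)$-spreadable for $(d,r)$.
\end{lemma}

\begin{proof}
We need elements $\mu_p\in O_{\kappa(d,r)}(p)$ for $|p|\le r$, such that $\mu_\emptyset=1$ and $\mu_p|_q=\mu_q$ for $|q|\le d$. If $d=0$, then $\kappa(d,r)=r$, and we choose any increasing map of each size.

Let $d\ge1$, and let $\lambda$ be such a family for $(d-1,r-1)$. Since $\kappa(d,r)=2\kappa(d-1,r-1)+1$, we can place copies $\lambda^-$ and $\lambda^+$ to the left and right of the midpoint $*$ of $[\kappa(d,r)]$. For $p\ne\emptyset$, set
\[
\mu_p=\sum_{x\in p}\lambda^-_{p_{<x}}\,*\,\lambda^+_{p_{>x}}\;-\sum_{p=p'p''}\lambda^-_{p'}\,\lambda^+_{p''}.
\]
Juxtaposition means concatenation of maps, with $x$ sent to $*$. The second sum runs over the \emph{cuts} of $p$ into two nonempty intervals. The coefficients of $\mu_p$ sum to $|p|-(|p|-1)=1$, which settles $q=\emptyset$.

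Now let $q\subset p$ with $1\le|q|\le d$, and restrict each term to $q$.
\begin{itemize}
\item A point $x\in q$ contributes $\lambda^-_{q_{<x}}*\lambda^+_{q_{>x}}$.
\item Consider a cut $q=q'q''$. All points and cuts of $p$ lying between $q'$ and $q''$ give $\lambda^-_{q'}\lambda^+_{q''}$, since $|q'|,|q''|\le d-1$. There is one more such cut than there are such points, so together they contribute $-\lambda^-_{q'}\lambda^+_{q''}$.
\item A point $x$ to the right of $q$ cancels the cut immediately before it, since both give $\lambda^-_{p_{<x}}|_q$. Similarly, a point to the left of $q$ cancels the cut immediately after it.
\end{itemize}
This accounts for all terms, and the total is $\mu_q$.
\end{proof}

Let $\one\in\Z^p$ be the vector with all entries $1$. Restriction of coordinates defines coefficient systems
\[
\Lambda^j(p)={\textstyle\bigwedge^j}\,\Z^p,\qquad \Gamma^j(p)={\textstyle\bigwedge^j}(\Z^p/\Z\one).
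\]
Note that $\Gamma^0=\Z$. For $0\le j\le d$, put
\[
\kappa_j=\kappa(d-j,r-j),\qquad \ell_j=(j+1)\kappa_j .
\]

\begin{lemma}\label{gamma}
For $0\le j\le d$, the system $\Gamma^j$ is $\ell_j$-spreadable for $(d,r)$.
\end{lemma}

\begin{proof}
The case $j=0$ is Lemma \ref{measure}, so let $j\ge1$. The indicator vectors of the nonempty proper initial segments of $p$ form a basis of $\Z^p/\Z\one$. Hence $\Gamma^j(p)$ has a basis consisting of the decompositions $(p_0,\ldots,p_j)$ of $p$ into $j+1$ consecutive nonempty intervals. Restriction to $q$ gives $(p_0\cap q,\ldots,p_j\cap q)$ if all these sets are nonempty, and $0$ otherwise.

Divide $[\ell_j]$ into $j+1$ consecutive blocks of size $\kappa_j$. On the $i$-th block, place a copy $\mu^{(i)}$ of the family of Lemma \ref{measure} for $(d-j,r-j)$. Set
\[
s_p(p_0,\ldots,p_j)=(p_0,\ldots,p_j)\otimes\mu^{(0)}_{p_0}\cdots\mu^{(j)}_{p_j}.
\]
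This is defined, because $|p_i|\le r-j$. If $|q|\le d$ and every $p_i\cap q$ is nonempty, then $|p_i\cap q|\le d-j$, and compatibility with restriction follows. In the remaining case both sides are zero.
\end{proof}

\section{A proof of the main theorem}\label{proof}

\subsection{The upper bounds}
We continue with a $\W$-module $V$ over $\Z$. Exterior multiplication by $\one$ gives an exact sequence $\Gamma^j\to\Lambda^{j+1}\to\Gamma^{j+1}\to0$. The standard basis of $\Lambda^q(p)$ gives
\begin{equation}\label{lambda}
V_{\Lambda^q}(w)=\bigoplus_{J\subset w,\ |J|=q}V(w)\Big/\sum_{x\in J}\operatorname{im}V(w\setminus x).
\end{equation}

\begin{lemma}\label{sequence}
For $j\ge0$ there is an exact sequence
\[
0\to TV_{\Gamma^j}\to V_{\Gamma^j}\to V_{\Lambda^{j+1}}\to V_{\Gamma^{j+1}}\to0 .
\]
\end{lemma}

\begin{proof}
By right exactness, we only have to identify the kernel on the left. In \eqref{lambda}, an element coming from $w\setminus x$ has zero component at every $J$ containing $x$. Hence $TV_{\Lambda^{j+1}}=0$, and $TV_{\Gamma^j}$ lies in the kernel.

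For the converse, it suffices to show that for every $x\in w$ the map
\[
V_{\Gamma^j}(w)/V_{\Gamma^j}(w\setminus x)\to V_{\Lambda^{j+1}}(w)/V_{\Lambda^{j+1}}(w\setminus x)
\]
is injective. These quotients are computed using the morphisms $f:p\to w$ whose image contains $x$. For such an $f$, let $\partial:\Lambda^{j+1}(p)\to\Lambda^j(p)$ be contraction with the coordinate $f^{-1}(x)$. It commutes with restriction to subsets containing $f^{-1}(x)$, and
\[
\partial(\one\wedge\omega)=\omega-\one\wedge\partial\omega .
\]
So $\partial$, followed by the projection to $\Gamma^j(p)$, defines a left inverse.
\end{proof}

\begin{lemma}\label{marked}
Suppose $V$ has a $(d,r)$-presentation and $1\le q\le d$. Then $\K_w(V_{\Lambda^q})$ is a direct sum of complexes $\K_{w'}(E)$, with degrees raised by $q$. Each $E$ is a module with a $(d-q,r-q)$-presentation over a word category whose type is obtained from $(m_1,\ldots,m_n)$ by making $q$ successive duplications of an entry.
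\end{lemma}

\begin{proof}
Fix $J\subset w$ with $|J|=q$. Let $\W'$ be the word category in which the family $A_i$ is replaced by $1+|J\cap w_i|$ disjoint copies. Cutting $w_1,\ldots,w_n$ at the points of $J$ makes $w\setminus J$ an object $w'$ of $\W'$. Conversely, any object $u$ of $\W'$ gives an object $\tilde u$ of $\W$, by reinserting the letters of $J$ between the corresponding copies. Put
\[
E(u)=V(\tilde u)\Big/\sum_{x\in J}\operatorname{im}V(\tilde u\setminus x).
\]
By \eqref{lambda}, the part of $\K_w(V_{\Lambda^q})$ indexed by $J$ is $\K_{w'}(E)$, with degrees raised by $q$. The functor $V\mapsto E$ is right exact and preserves direct sums. It takes $M(p)$ to the direct sum of the $M(u)$ with $\tilde u=p$, and these satisfy $|u|=|p|-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A module of finite regularity is clearly presented in finite degrees, so it suffices to prove (1) and (2). By Proposition \ref{reduction} and Lemma \ref{koszul}, we may assume that $V$ is a $\W$-module over $\Z$. We prove each assertion by induction on $d$, for all $r>d$ and all relevant types at once.

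For $0\le j\le d$, let $T_j=TV_{\Gamma^j}$ and $I_j=V_{\Gamma^j}/T_j$. The module $V_{\Gamma^j}$ has a $(d,r)$-presentation, and $V_{\Gamma^0}=V$. By Proposition \ref{key} and Lemma \ref{gamma}, $T_j$ is $\ell_j$-thin. Since $V_{\Lambda^{d+1}}=0$, Lemma \ref{sequence} gives $I_d=0$, and for $j<d$ it gives
\begin{equation}\label{recursion}
\reg I_j\le\max\{\reg V_{\Lambda^{j+1}},\ \reg V_{\Gamma^{j+1}}+1\}.
\end{equation}
We have $\kappa+1=2^j(\kappa_j+1)$ and $\kappa_j\ge r-j\ge1$. Consequently
\begin{equation}\label{levels}
r\le\ell_j\le\kappa-j .
\end{equation}

\textbf{Part (1).} We show that $\reg V_{\Gamma^j}\le\Theta(\kappa)-j$ by descending induction on $j\le d$. Iterating \eqref{growth} gives, for $1\le q\le d$,
\[
\Theta(\kappa)\ge2^q\Theta(\kappa_q)+2^q-1\ge(q+1)\Theta(\kappa_q)+2q-1 .
\]
Each duplication in Lemma \ref{marked} adds at most $\Theta(\kappa_q)$ to the bound for $E$. So the induction on $d$ gives
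\[
\reg V_{\Lambda^q}\le q+(q+1)\Theta(\kappa_q)\le\Theta(\kappa)-q+1 .
\]
By \eqref{recursion}, $\reg I_j\le\Theta(\kappa)-j$. By Lemma \ref{thinreg}, \eqref{growth} and \eqref{levels}, also $\reg T_j\le\Theta(\ell_j)\le\Theta(\kappa)-j$. This proves the claim, and the case $j=0$ is (1).

\textbf{Part (2).} Let $b=n\kappa-2$. We show that $\reg V_{\Gamma^j}\le b-2j$ by descending induction on $j\le d$. Since $n\ge2$, \eqref{levels} gives
\begin{equation}\label{room}
b-2j\ge n\ell_j-2\ge r-1\ge d .
\end{equation}
For $1\le q\le d$, using $\kappa_q\ge1$ and $2^q-1\ge q$, we have
\[
n\kappa-(n+q)\kappa_q=\big(n(2^q-1)-q\big)\kappa_q+n(2^q-1)\ge3q .
\]
So Lemma \ref{marked} and the induction on $d$ give
\[
\reg V_{\Lambda^q}\le q+(n+q)\kappa_q-2\le b-2q .
\]
By \eqref{recursion}, $\reg I_j\le b-2j-1$; this also holds for $I_d=0$. The long exact sequence of homology and \eqref{room} now give
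\begin{align*}
\hd_0(T_j)&\le\max\{d,\hd_1(I_j)\}\le b-2j,\\
\hd_1(T_j)&\le\max\{r,\hd_2(I_j)\}\le b-2j+1 .
\end{align*}
By Lemma \ref{thinsharp} and \eqref{room}, $\reg T_j\le b-2j$. Hence $\reg V_{\Gamma^j}\le b-2j$, and the case $j=0$ is (2).
\end{proof}

\subsection{The lower bounds}
Let $k$ be a field. We first show that a small presentation can detect a long subword.

\begin{lemma}\label{detect}
Let $0\le d\le r$, and let $p$ be a word in $A_i$ with $|p|\le\kappa(d,r)$. There is a finitely generated $\W$-module $V_p$ with a $(d,r)$-presentation, and an element $c\in V_p(\emptyset)$ whose image in $V_p(w)$ is zero if and only if $p$ is a subword of $w$.
\end{lemma}

\begin{proof}
Pullback along $\W\to\W(A_i)$ preserves presentations, so we may assume $n=1$. If $d=0$ or $p$ is empty, take the cokernel of $M(p)\to M(\emptyset)$.

Otherwise, write $p=p'ap''$ with $|p'|,|p''|\le\kappa(d-1,r-1)$. By induction, choose $(V',c')$ and $(V'',c'')$ for $p'$ and $p''$, with $(d-1,r-1)$-presentations. Define
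\[
L(w)=\bigoplus_xV'(w_{<x}),\qquad R(w)=\bigoplus_xV''(w_{>x}),
\]
where $x$ runs over the positions labelled $a$. These constructions are exact and take $M(q)$ to $M(qa)$ and $M(aq)$ respectively. So $L$ and $R$ have $(d,r)$-presentations.

Let $c$ be the generator of $M(\emptyset)$, and let $c'_x,c''_x$ be the images of $c',c''$ in the summands indexed by $x$. Let $V_p$ be the quotient of $M(\emptyset)\oplus L\oplus R$ by the relations $c=c'_x+c''_x$. These are generated by one relation of degree $1\le r$.

If $p$ is a subword of $w$, then $c'_x=c''_x=0$ for some $x$, and $c$ vanishes in $V_p(w)$. If not, the vectors $c'_x+c''_x$ are nonzero and lie in different summands. Some linear functional then takes the value $1$ on all of them and on $c$, so $c$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use the category $\W$; see Example \ref{examples}(2). For letters $a_1,\ldots,a_m$ and $\eta=\lfloor\kappa/m\rfloor$, define words $U_h$ and sets of words $\mathcal P_h$ as in \cite[Section 3.1]{KS}. Let $U_0$ be empty, let $\mathcal P_0=\{U_0\}$, and put
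\[
U_h=(U_{h-1}a_h)^\eta U_{h-1},\qquad \mathcal P_h=\{a_h^e\,p\,a_h^{\eta-e}: p\in\mathcal P_{h-1},\ 0\le e\le\eta\}.
\]
The word $U_m$ has length $(\eta+1)^m-1$. It contains every member of $\mathcal P_m$, and these have length $m\eta\le\kappa$. No proper subword contains them all. Indeed, such a subword must keep all $\eta$ letters $a_m$, and each of the $\eta+1$ remaining pieces must contain every member of $\mathcal P_{m-1}$; now use induction.

Apply this to each alphabet $A_i$. Let $u$ be the concatenation of the resulting words, and let $\mathcal P$ be the union of the resulting sets. We must find a module of regularity at least $|u|-2$. If $|u|\le r$, the cokernel of $M(p)\to M(\emptyset)$ with $|p|=r$ will do, so assume $|u|>r$.

Let $U=\bigoplus_{p\in\mathcal P}V_p$, and let $W\subset U$ be generated by the sum of the elements $c$ of Lemma \ref{detect}. Then $W(u)=0$, while $W(S)=k$ for every proper subset $S$ of $u$. So $H_1(W)(u)\ne0$ by Lemma \ref{koszul}, whereas $H_1(U)(u)=0$. Therefore $V=U/W$ satisfies $H_2(V)(u)\ne0$, and it has a $(d,r)$-presentation.
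\end{proof}

\begin{remark}\label{two}
For type $(2)$ there is a better choice of $u$. Let $j=\lfloor(\kappa+1)/2\rfloor$. Take $j+1$ constant blocks with alternating letters, the two outer blocks of length $\kappa-j+1$ and the others of length $\kappa-j+2$. For each block, form the subword consisting of that whole block and one letter from each other inner block. It has length $\kappa$. Comparing its leftmost and rightmost embeddings shows that every embedding uses the whole block. So the proof above applies, with $|u|=\lfloor(\kappa+1)^2/4\rfloor+\kappa$. Together with Theorem \ref{main}(1), this places the optimal bound for type $(2)$ between $|u|-2$ and $|u|+1$.
\end{remark}

\section{Consequences and arbitrary products}\label{last}

\subsection{Modules presented in finite degrees}
We again allow any commutative ring $k$. Say that a ranked category has \emph{property} (R) if all its modules presented in finite degrees have finite regularity. The following argument is that of \cite[Corollary 5.1]{GL}.

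\begin{corollary}\label{abelian}
If $\C$ has property \textup{(R)}, in particular if it has a shift system, then the modules presented in finite degrees are closed under kernels and cokernels. So they form an abelian category.
\end{corollary}

\begin{proof}
The cokernel of a map between two such modules is presented in finite degrees. So the source, target and cokernel have finite regularity. By the long exact sequences, so do the image and the kernel.
\end{proof}

\subsection{Products of arbitrary ranked categories}
The spectral sequence used below is that of Gan and Ta \cite[Theorem 2.5]{GT1}. The additional observation is that Corollary \ref{abelian}, applied to one large direct sum, bounds all its rows at once.

\begin{proof}[Proof of Theorem \ref{product}]
It suffices to treat a product $\A\times\B$. Suppose it has property (R). Let $U$ be an $\A$-module presented in finite degrees, and let $b$ be an object of $\B$. Then $U\boxtimes M(b)$ is presented in finite degrees. Tensoring a free resolution of $U$ with $M(b)$ shows that
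\[
H_s(U\boxtimes M(b))(a,b)\cong H_s(U)(a)\otimes_kk\B(b,b).
\]
Hence $\reg(U)$ is finite. The same argument applies to $\B$.

Conversely, suppose that $\A$ and $\B$ have property (R), and let $V$ be an $\A\times\B$-module with a $(d,r)$-presentation. Free modules restrict to free modules in each variable, with no increase in the degrees of generators. So all $V(a,-)$ and $V(-,b)$ have $(d,r)$-presentations. In particular, $\bigoplus_bV(-,b)$ has finite regularity $\rho$.

For an object $a$ of $\A$, let $P^a_\bullet$ be a free resolution of the quotient of the right module $k\A(-,a)$ by its values in ranks below $|a|$. Tensoring with $P^a_\bullet$ computes $H_*(-)(a)$. Choose $Q^b_\bullet$ similarly for $\B$. The modules being resolved have $k$-free values, so $P^a_\bullet\boxtimes Q^b_\bullet$ resolves the corresponding right module for $(a,b)$. Put
\[
E_{q,a}=H_q(P^a_\bullet\otimes_\A V).
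\]
This is a $\B$-module with $E_{q,a}(b)=H_q(V(-,b))(a)$, so it vanishes when $|a|>q+\rho$. The double complex gives a spectral sequence
\[
H_p(E_{q,a})(b)\Longrightarrow H_{p+q}(V)(a,b).
\]

The $\B$-module $\bigoplus_{q,a}P^a_q\otimes_\A V$ is a direct sum of modules $V(a',-)$, so it has a $(d,r)$-presentation. The differentials give it an endomorphism of square zero, whose homology is $\bigoplus_{q,a}E_{q,a}$. By Corollary \ref{abelian}, this homology is presented in finite degrees, and so has finite regularity $\rho'$. Therefore $H_p(E_{q,a})(b)=0$ unless $|a|\le q+\rho$ and $|b|\le p+\rho'$. It follows that $\reg(V)\le\rho+\rho'$ for $V\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), 2373--2418.

\bibitem{GL2} W. L. Gan and L. Li, \emph{An inductive machinery for representations of categories with shift functors}, arXiv:1610.09081.

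\bibitem{GL3} W. L. Gan and L. Li, \emph{Asymptotic behaviors of representations of graded categories with inductive functors}, arXiv:1705.00882.

\bibitem{GL} W. L. Gan and L. Li, \emph{Castelnuovo-Mumford regularity of representations of certain product categories}, arXiv:1903.08317.

\bibitem{GLOI} W. L. Gan and L. Li, \emph{An inductive method for $\OI$-modules}, arXiv:1909.01261.

\bibitem{GT1} W. L. Gan and K. Ta, \emph{Bounding regularity of $\FI^m$-modules}, arXiv:2407.20428.

\bibitem{GT2} W. L. Gan and K. Ta, \emph{Bounding regularity of $\mathrm{VI}^m$-modules}, arXiv:2512.25010.

\bibitem{HS} N. Harman and A. Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem{KS} P. Karandikar and Ph. Schnoebelen, \emph{The height of piecewise-testable languages and the complexity of the logic of subwords}, Log. Methods Comput. Sci. 15 (2019), no. 2, paper 6; arXiv:1511.01807.

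\bibitem{NSS} R. Nagpal, S. V Sam and A. Snowden, \emph{Regularity of FI-modules and local cohomology}, arXiv:1703.06832.

\bibitem{Si} I. Simon, \emph{Piecewise testable events}, in Automata Theory and Formal Languages, Lecture Notes in Comput. Sci. 33, Springer, 1975, 214--222.

\end{thebibliography}

\end{document}
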